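\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Backward solutions of the fast diffusion equation]{Existence and non-uniqueness of backward solutions of the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge 3$, $0<m\le\frac{n-2}{n}$, let $U$ be any positive smooth function on $\R^n$, and let $T^*$ be the supremum of the times $T$ for which the Aronson--B\'enilan inequality $(1-m)T\Delta U^m\le U$ holds. We will prove that the equation $u_t=\Delta u^m$ has infinitely many solutions in $\R^n\times(0,T)$ with final value $U$ if $T<T^*$, and none if $T>T^*$. The same is true for the Neumann problem, where the inequality describes exactly the closure of the range of the semigroup. We will also prove the existence of a non-constant positive smooth solution in $\R^n$ which becomes equal to $1$ in finite time, and of a solution of the Neumann problem with one singular point which does the same. In particular there is a complete non-flat Yamabe flow on $\R^n$ which becomes flat in finite time.
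\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{fde}
u_t=\Delta u^m
\end{equation}
with $0<m<1$ is known as the fast diffusion equation. Accounts of its theory can be found in the books of P.~Daskalopoulos and C.E.~Kenig \cite{DK} and J.L.~Vazquez \cite{V}. For $n\ge3$ and $m=\frac{n-2}{n+2}$ it describes, up to a constant change of the time scale, the Yamabe flow $\partial g/\partial t=-Rg$ of the metric $g=u^{\frac{4}{n+2}}dx^2$, where $R$ is the scalar curvature of $g$ \cite{PS}.

M.A.~Herrero and M.~Pierre \cite{HP} solved the Cauchy problem for \eqref{fde} for every $0\le u_0\in L^1_{loc}(\R^n)$ and proved that strong solutions are determined by their initial values. When $\frac{n-2}{n}<m<1$ the non-zero solutions become positive and smooth at once, and they are then real analytic in $x$ \cite{F}, \cite{DKV}. This regularizing effect is lost when $0<m\le\frac{n-2}{n}$. In that range H.~Brezis and A.~Friedman \cite{BF} found that Dirac masses do not diffuse, and solutions with integrable data may stay unbounded \cite{V}. The local bounds of M.~Bonforte and J.L.~Vazquez \cite{BV} and S.Y.~Hsu \cite{Hs} require $u_0\in L^r_{loc}$ with $r>\frac{n(1-m)}{2}$. Solutions which keep their singularities for all time were constructed by J.L.~Vazquez and M.~Winkler \cite{VW1} and by K.M.~Hui and Sunghoon Kim \cite{HK1}, \cite{HK2}. Such singularities can make a solution oscillate as $t\to\infty$ \cite{VW2}, \cite{Hu}.

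One estimate survives in the whole range $0<m<1$. It is the Aronson--B\'enilan inequality
\begin{equation}\label{AB}
u_t\le\frac{u}{(1-m)t},
\end{equation}
which holds for the Cauchy problem \cite{AB}, \cite{BC}, \cite{HP} and for the homogeneous Neumann problem \cite{HK1}. This leads to two questions for $0<m\le\frac{n-2}{n}$. Does the equation impose any restriction other than \eqref{AB} on the value of a solution at a time $T>0$? Does this value determine the earlier values? Solutions which have vanished identically obviously lose their past, so the second question concerns positive solutions. Backward uniqueness is classical for uniformly parabolic equations with regular coefficients \cite{LM}, although it can fail for H\"older coefficients \cite{MiK}, and it holds for complete Ricci flows of bounded curvature \cite{K}.

In this paper we will show that both questions have a negative answer. For a positive smooth function $U$ let
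\begin{equation*}
T^*(U)=\sup\{T\ge 0:(1-m)T\Delta U^m\le U\mbox{ everywhere}\}\in[0,\infty].
\end{equation*}
Solutions are always understood in the strong sense recalled at the end of this section, for which the forward problem has at most one solution. Our main results are the three theorems below.

\begin{thm}\label{cauchy-thm}
Let $n\ge3$, $0<m\le\frac{n-2}{n}$ and $0<U\in C^\infty(\R^n)$. Then the problem
\begin{equation}\label{backward-cauchy}
\left\{\begin{aligned}
u_t&=\Delta u^m&&\mbox{in }\R^n\times(0,T)\\
u(x,T)&=U(x)&&\mbox{in }\R^n
\end{aligned}\right.
\end{equation}
has infinitely many positive solutions if $0<T<T^*(U)$, and it has no solution if $T>T^*(U)$.
\end{thm}

\begin{thm}\label{neumann-thm}
Let $n\ge3$, $0<m\le\frac{n-2}{n}$ and let $\Omega\subset\R^n$ be a smooth bounded domain. Let $0<U\in C^\infty(\overline\Omega)$ satisfy $\partial U/\partial\nu=0$ on $\partial\Omega$. Then the problem
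\begin{equation}\label{neumann}
\left\{\begin{aligned}
u_t&=\Delta u^m&&\mbox{in }\Omega\times(0,T)\\
\frac{\partial u^m}{\partial\nu}&=0&&\mbox{on }\partial\Omega\times(0,T)
\end{aligned}\right.
\end{equation}
has infinitely many positive solutions with $u(\cdot,T)=U$ if $0<T<T^*(U)$, and it has no solution with this final value if $T>T^*(U)$.

Moreover for any $T>0$ the closure in $L^1(\Omega)$ of the set $\{u(\cdot,T):u\mbox{ solves \eqref{neumann}}\}$ is equal to the set of all $0\le U\in L^1(\Omega)$ which satisfy
\begin{equation}\label{weak-AB}
(1-m)T\int_\Omega U^m\Delta\varphi\,dx\le\int_\Omega U\varphi\,dx
\end{equation}
for every $0\le\varphi\in C^2(\overline\Omega)$ with $\partial\varphi/\partial\nu=0$ on $\partial\Omega$.
\end{thm}

\begin{thm}\label{smooth-thm}
Let $n\ge3$, $0<m\le\frac{n-2}{n}$ and $T>0$.
\begin{enumerate}
\item[(i)] There exists a solution $u\in C^\infty(\R^n\times[0,\infty))$ of \eqref{fde} such that
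\begin{equation}\label{becomes-constant}
u^m\ge\tfrac12,\qquad u(\cdot,0)\mbox{ is not constant},\qquad u(\cdot,t)\equiv1\quad\forall t\ge T.
\end{equation}
\item[(ii)] For any smooth bounded domain $\Omega\subset\R^n$ and any $a\in\Omega$ there exists a solution $u\in C^\infty((\overline\Omega\setminus\{a\})\times[0,\infty))$ of the Neumann problem \eqref{neumann} in $\Omega\times(0,\infty)$ which satisfies \eqref{becomes-constant}.
\end{enumerate}
\end{thm}

No analyticity or growth condition is imposed on $U$. In Theorem \ref{neumann-thm} one always has $T^*(U)>0$, so the equation can be solved backward for a short time from every admissible final value. For $\frac{n-2}{n}<m<1$ a positive function which is not analytic is never the final value of a solution. Hence the range of $m$ in Theorem \ref{cauchy-thm} is optimal. We do not decide the borderline case $T=T^*(U)$.

If $\bar u$ is a positive smooth solution in $\R^n\times[-\ve,T]$, then $T^*(\bar u(\cdot,T))\ge T+\ve$ by \eqref{AB}. Thus every such solution is joined at time $T$ by infinitely many others. The solutions in the first two theorems are in general unbounded in every ball before the time $T$. Theorem \ref{smooth-thm} shows that a single singular point, which may be placed at infinity, is enough to destroy backward uniqueness.

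The construction is local and works on manifolds. It gives the following result.

\begin{cor}\label{yamabe-cor}
Let $n\ge3$ and $T>0$.
\begin{enumerate}
\item[(i)] Let $(M,g_1)$ be any $n$-dimensional Riemannian manifold whose scalar curvature satisfies $\inf_MR_1>-1/T$. Then there exist infinitely many weak Yamabe flows $g(t)$, $0\le t\le T$, with $g(T)=g_1$.
\item[(ii)] There exists a smooth Yamabe flow $g(t)$, $t\ge0$, of complete metrics on $\R^n$ such that $g(0)$ is not flat and $g(t)$ is the Euclidean metric for all $t\ge T$.
\end{enumerate}
\end{cor}

The proof starts from a smooth supersolution with the required final value and removes its source term $F=u_t-\Delta u^m$ by adding concentrated peaks to $u^m$. One generation of peaks replaces the time profile $f(t)$ of a part of the source by $f+\ve(f^{1/m})'$. Many generations therefore move the profile along the conservation law $\partial_sf=\partial_t(f^{1/m})$. If $t^{-\frac{m}{1-m}}f$ is decreasing, no shock forms in $t\ge0$ and the whole source leaves through $t=0$, where it becomes initial data. This is the reason for the sharp constant.

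Passing from a strict inequality to an equation by successive corrections is the scheme of convex integration, which goes back to J.~Nash \cite{N} (see also C.~De Lellis and L.~Sz\'ekelyhidi \cite{DS}). It was applied to diffusion equations with non-monotone flux by Seonghak Kim and B.~Yan \cite{KY} among others. The corrections in these works are oscillations, while ours are concentrations and the forward problem is well-posed. Our peaks are related to the weak solutions of $\Delta z+z^p=0$ with large singular sets of F.~Pacard \cite{P} and C.C.~Chen and C.S.~Lin \cite{CL}. For scalar conservation laws a description of the attainable states by a one-sided inequality was given by F.~Ancona and A.~Marson \cite{AM}. For Theorem \ref{smooth-thm} we also use the null controllability of the heat equation \cite{LR}, \cite{FI}.

The paper is organized in the following way. Section two contains the construction of the peaks and their estimates. Section three contains the proofs of Theorem \ref{cauchy-thm}, Theorem \ref{neumann-thm} and Corollary \ref{yamabe-cor}(i). Theorem \ref{smooth-thm} and Corollary \ref{yamabe-cor}(ii) will be proved in section four.

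We end the introduction by fixing the notation and the notion of solution. From now on $n\ge3$, $0<m\le\frac{n-2}{n}$ and
\begin{equation*}
p=\frac1m\ge\frac{n}{n-2},\qquad\kappa=\frac{1}{p-1},\qquad p\kappa=\kappa+1=\frac1{1-m}.
\end{equation*}
We let $M$ be a smooth $n$-dimensional Riemannian manifold without boundary, not necessarily complete, and $L=\Delta-V$ with $V\in C^\infty(M)$. Except in Corollary \ref{yamabe-cor}(i) we only need open sets $M\subset\R^n$ and $V=0$. We write $B_r(x_0)$ for the open ball of radius $r$ about $x_0$, $\nu$ for the outer unit normal, and $C_0$, $C_0^\infty$ for spaces of compactly supported functions.

A solution of $u_t=Lu^m$ in $M\times(0,T)$ is a function $0\le u\in C([0,T];L^1_{loc}(M))$ with $u_t\in L^1_{loc}(M\times(0,T])$ such that
\begin{equation}\label{weak-form}
\int u(x,t_2)\varphi\,dx-\int u(x,t_1)\varphi\,dx=\int_{t_1}^{t_2}\!\!\int u^mL\varphi\,dx\,dt\quad\forall\, 0\le t_1<t_2\le T
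\end{equation}
for all test functions $\varphi\in C_0^\infty(M)$. A solution of \eqref{neumann} is a function $0\le u\in C([0,T];L^1(\Omega))$ with $u_t\in L^1_{loc}(\overline\Omega\times(0,T])$ which satisfies \eqref{weak-form} for all test functions $\varphi\in C^2(\overline\Omega)$ with $\partial\varphi/\partial\nu=0$ on $\partial\Omega$. Finally $g=u^{\frac4{n+2}}g_1$ is called a weak Yamabe flow if $u>0$ is a solution of
\begin{equation}\label{yamabe}
u_t=\frac{n-1}{m}\Delta_{g_1}u^m-\frac{R_1}{1-m}u^m,\qquad m=\frac{n-2}{n+2}.
\end{equation}
For smooth $u$ this equation is equivalent to $\partial g/\partial t=-Rg$.

\section{Estimates for concentrated perturbations}

In this section we will show that a source term of the form $\rho(x)f(t)$ can be removed, up to a small error, without changing the final value. We fix $T>0$ and work with the variable $v=u^m$. The norm of $L^1(M\times(0,T))$ is denoted by $\|\cdot\|_1$.

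We call a function $v$ on $M\times[0,T]$ \emph{regular} if $\partial_t^j\nabla^kv$ is continuous for $j\le2$ and all $k\ge0$. For regular functions $v>0$ and $w\ge0$ we set
\begin{equation*}
E[v]=(v^p)_t-Lv,\qquad\cE(v,w)=E[v+w]-E[v].
\end{equation*}
Then
\begin{equation}\label{additive}
\cE(v,w_1+w_2)=\cE(v,w_1)+\cE(v+w_1,w_2).
\end{equation}
We also use the operator
\begin{equation*}
DF=\kappa F-tF_t=-t^{\kappa+1}(t^{-\kappa}F)_t,
\end{equation*}
in terms of which \eqref{AB} reads $Du^m\ge0$. For $F\in C^1([0,T])$ and $\eta\ge0$ we have
\begin{equation}\label{D-positive}
F(T)=0,\quad DF\ge-\eta\mbox{ on }[0,T]\quad\Rightarrow\quad F\ge-\eta/\kappa\mbox{ on }[0,T],
\end{equation}
because $t^{-\kappa}(F+\eta/\kappa)$ is then non-increasing.

A \emph{perturbation} is a regular function $w$ with compact support in $M\times[0,T]$ such that $w\ge0$, $Dw\ge0$ and $w(\cdot,T)=0$. It is \emph{supported in} $G\subset M$ if $\supp w\subset G\times[0,T]$. It is \emph{flat} if $w_t(\cdot,T)=0$, and in that case $\cE(v,w)=0$ at $t=T$.

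The assumption $m\le\frac{n-2}{n}$ is used only through the next lemma.

\begin{lemma}\label{peak-lemma}
There exists a constant $0<\theta\le1$ depending only on $n$ and $p$ such that for any $0\le\rho\in C_0(M)$ and $\Lambda>0$ there exists $0\le z\in C_0^\infty(\{\rho>0\})$ satisfying
\begin{equation*}
\Delta z+z^p+\Lambda z\le\rho\quad\mbox{in }M,\qquad\int z^p\,dx\ge\theta\int\rho\,dx.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\rho\not\equiv0$. In this proof $C$, $c_1$, $c_2$ depend only on $n$ and $p$. Let $x_0\in\supp\rho$ and $0<c\le\max\rho$. We first construct a peak in $B_\ell=B_\ell(x_0)$ for all small $\ell$, where the required smallness does not depend on $x_0$ and $c$.

We use normal coordinates at $x_0$, with $r=|x|$ and Euclidean Laplacian $\Delta_0$. For small $\ell$ the volume element in $B_{2\ell}$ is within a factor $2$ of the Euclidean one, and there is a constant $C_M$, uniform for $x_0\in\supp\rho$, such that
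\begin{equation}\label{radial}
|\Delta\phi-\Delta_0\phi|\le C_Mr|\phi'(r)|
\end{equation}
for radial functions $\phi$. Until \eqref{W-ineq} all integrals are Euclidean. Let
\begin{equation*}
\Lambda_1=\Lambda+(n-2)C_M,\qquad A=c_1c\,\ell^n,\qquad Z=A(r^2+\lambda^2)^{-\frac{n-2}{2}},
\end{equation*}
where $c_1$, and the constant $c_2$ below, will be chosen later. Since $(n-2)p\ge n$, the integral $\int_{B_\ell}Z^p\,dx$ tends to infinity as $\lambda\to0$. For $\lambda=\ell$ it is at most $CA(c_1c)^{p-1}\ell^{2p}$. Hence for small $\ell$ we can choose $0<\lambda<\ell$ with
\begin{equation*}
\int_{B_\ell}Z^p\,dx=c_2A.
\end{equation*}
Let $S=(2Z)^p+2\Lambda_1Z$ in $B_\ell$ and $S=0$ elsewhere in $\R^n$. As $\int_{B_\ell}Z\,dx\le CA\ell^2$, we have $\int S\,dx\le2^{p+1}c_2A$ for small $\ell$. The Newtonian potential of the radial function $S$ is
\begin{equation*}
Y(x)=\frac{1}{(n-2)|\mathbb S^{n-1}|}\int S(y)\max(|x|,|y|)^{2-n}\,dy.
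\end{equation*}
Since $\sup_{B_\lambda}S\le C\inf_{B_\lambda}S$,
\begin{equation*}
Y\le C\max(r,\lambda)^{2-n}\int S\,dx\le Cc_2Z.
\end{equation*}
We fix $c_2$ so that $Y\le Z$. The function $W=Z+Y$ is smooth in $B_\ell$, and as $Z$ is superharmonic it satisfies $-\Delta_0W\ge S\ge W^p+\Lambda_1W$ there. The formulas for $Z$ and $Y$ show that $W$ is decreasing and $r^{n-2}W$ is increasing in $r$. Thus $r|W'|\le(n-2)W$, and by \eqref{radial},
\begin{equation}\label{W-ineq}
-\Delta W\ge W^p+\Lambda W\quad\mbox{in }B_\ell.
\end{equation}
Let $\zeta\in C_0^\infty(B_\ell)$ be a radial function with $0\le\zeta\le1$, $\zeta=1$ in $B_{\ell/2}$ and $\ell|\nabla\zeta|+\ell^2|\Delta\zeta|\le C$. By \eqref{W-ineq} the function $z=\zeta W$ satisfies
\begin{equation*}
\Delta z+z^p+\Lambda z\le2\nabla\zeta\cdot\nabla W+W\Delta\zeta\le CA\ell^{-n}=Cc_1c.
\end{equation*}
We fix $c_1$ so that the right hand side is at most $c$. Since $Z$ is decreasing in $r$, we also have $\int_Mz^p\,dx\ge2^{-n-1}c_1c_2\,c\,\ell^n$.

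Now let $\{x_i\}$ be a maximal subset of $\supp\rho$ with mutual distances at least $2\ell$, and let $\rho_i=\inf_{B_\ell(x_i)}\rho$. The balls $B_\ell(x_i)$ are disjoint, their number is $O(\ell^{-n})$, and the balls $B_{2\ell}(x_i)$ cover $\supp\rho$. By the uniform continuity of $\rho$ we get $\int\rho\,dx\le C\sum_i\rho_i\ell^n$ for small $\ell$. The sum of the peaks with $x_0=x_i$ and $c=\rho_i$, taken over all $i$ with $\rho_i>0$, has the required properties.
\end{proof}

We next choose the time profiles. Let $q=\max(1,p-1)<p$. We fix an integer $N\ge2$ so large that
\begin{equation}\label{alpha}
\alpha=N\kappa>2\qquad\mbox{and}\qquad q\,\frac{\alpha-1}{\alpha-2}<p.
\end{equation}
Let $\cP$ be the set of all functions $f(t)=(T-t)^\alpha\phi(t)$ with $0<\phi\in C^\infty([0,T])$ such that $Df>0$ on $[0,T)$. For $f\in\cP$ the function $(T-t)^{1-\alpha}Df$ is smooth on $[0,T]$ and has the value $\alpha T\phi(T)$ at $T$. Hence there are positive constants $c$, $C$ depending on $f$ such that
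\begin{equation}\label{profile-bounds}
Df\ge c(T-t)^{\alpha-1},\qquad(T-t)|f'|+(T-t)^2|f''|\le Cf.
\end{equation}

\begin{lemma}\label{cross-lemma}
Let $v>0$ be regular, $f\in\cP$, $\ve>0$, $\eta>0$, and let $K\subset M$ be compact. Then for all sufficiently large $\Lambda$ and every $0\le z\in C_0^\infty(M)$ with support in $K$ the function $Q=(v+fz)^p-v^p-f^pz^p$ satisfies
\begin{equation*}
|D(Q_t)|+|V|z\,Df\le\eta+\eta\left(\ve^{-1}z^p+\Lambda z\right)Df\quad\mbox{in }M\times[0,T].
\end{equation*}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $z$. It is enough to consider points where $y=fz>0$. We write $Q=\Phi(v,y)$ with $\Phi(v,y)=(v+y)^p-v^p-y^p$. On $K\times[0,T]$ the values of $v$ lie in a compact subset of $(0,\infty)$. For such values each of the functions
\begin{equation*}
\Phi_v,\qquad\Phi_{vv},\qquad y\Phi_y,\qquad y\Phi_{vy},\qquad y^2\Phi_{yy}
\end{equation*}
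is $O(y)$ for $y\le1$ and $O(y^{p-1})$ for $y\ge1$. Now
\begin{align*}
Q_t&=\Phi_vv_t+\frac{f'}{f}y\Phi_y,\\
Q_{tt}&=\Phi_vv_{tt}+\Phi_{vv}v_t^2+2\frac{f'}{f}v_t\,y\Phi_{vy}+\Big(\frac{f'}{f}\Big)^2y^2\Phi_{yy}+\frac{f''}{f}y\Phi_y.
\end{align*}
So by \eqref{profile-bounds},
\begin{equation*}
|D(Q_t)|\le C(T-t)^{-2}(y+y^q)\le C(T-t)^{\alpha-2}(z+z^q).
\end{equation*}
Let $\beta=\frac{\alpha-1}{\alpha-2}$. Since $s\le\eta+\eta^{1-\beta}s^\beta$ for all $s\ge0$, using \eqref{profile-bounds} again we get
\begin{equation*}
|D(Q_t)|\le\eta+C_\eta(z^\beta+z^{q\beta})Df.
\end{equation*}
By \eqref{alpha} we have $1<\beta\le q\beta<p$. Hence if $\Lambda$ is large, then
\begin{equation*}
C_\eta(s^\beta+s^{q\beta})+s\max_K|V|\le\eta(\ve^{-1}s^p+\Lambda s)\quad\forall s\ge0,
\end{equation*}
which proves the lemma.
\end{proof}

For a perturbation $w$ we denote the mass which it adds to the initial value by
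\begin{equation*}
I(v,w)=\int\left((v+w)^p-v^p\right)(x,0)\,dx.
\end{equation*}
This quantity is additive in the same sense as \eqref{additive}.

\begin{lemma}\label{step-lemma}
Let $f\in\cP$, $\ve>0$ and $\tilde f=f+\ve(f^p)'$. Let $v>0$ be regular, $0\le\rho\in C_0(M)$ and $0<\eta\le1/2$. Then there exist a flat perturbation $w$ supported in $\{\rho>0\}$ and functions $0\le\rho_1,\rho_2\in C_0(M)$ which vanish on $\{\rho=0\}$ such that
\begin{gather}
D\cE(v,w)\ge(\rho_1-\rho)Df+\rho_2D\tilde f-\eta,\qquad\|w\|_1\le\eta,\label{step1}\\
\int(\rho_1+\rho_2)\,dx=(1-\eta)\int\rho\,dx,\qquad\int\rho_2\,dx\ge\frac\theta2\int\rho\,dx,\label{step2}\\
I(v,w)\ge\ve f(0)^p\int\rho_2\,dx.\label{step3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Lambda$ be so large that Lemma \ref{cross-lemma} holds with $K=\supp\rho$. We apply Lemma \ref{peak-lemma} to $(\ve/2)^{-\kappa}\rho$ and multiply the resulting function by $(\ve/2)^\kappa$. This gives $0\le z\in C_0^\infty(\{\rho>0\})$ with
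\begin{equation*}
\sigma:=\rho-\Delta z\ge\frac2\ve z^p+\Lambda z,\qquad\frac2\ve\int z^p\,dx\ge\theta\int\rho\,dx.
\end{equation*}
Let $w=fz$, $\rho_2=z^p/\ve$ and $\rho_1=(1-\eta)\sigma-\rho_2\ge0$. Since $\int\sigma\,dx=\int\rho\,dx$, \eqref{step2} holds. For the same reason $\int z\,dx\le\Lambda^{-1}\int\rho\,dx$, so that $\|w\|_1\le\eta$ if $\Lambda$ was chosen large enough. The inequality $(v+w)^p-v^p\ge w^p$ gives \eqref{step3}. Finally
\begin{equation*}
\cE(v,w)=(f^p)'z^p+Q_t-f\Delta z+Vzf=(\sigma-\rho_2-\rho)f+\rho_2\tilde f+Q_t+Vzf,
\end{equation*}
and $D(Q_t+Vzf)\ge-\eta-\eta\sigma Df$ by Lemma \ref{cross-lemma}. Hence \eqref{step1} holds.
\end{proof}

\begin{lemma}\label{flow-lemma}
For any $f\in\cP$ there exists a family $f_s(t)=(T-t)^\alpha\phi(s,t)\in\cP$, $s\ge0$, with $0<\phi\in C^\infty([0,\infty)\times[0,T])$ such that
\begin{equation*}
f_0=f,\qquad\frac{\partial f_s}{\partial s}=\frac{\partial(f_s^p)}{\partial t},\qquad\int_0^\infty f_s(0)^p\,ds=\int_0^Tf\,dt.
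\end{equation*}
\end{lemma}

\begin{proof}
Let $b=f^{p-1}$. Since $\alpha(p-1)=N$, the function $b$ is smooth on $[0,T]$ and $b(T)=b'(T)=0$. Also $b-tb'=(p-1)f^{p-2}Df>0$ on $[0,T)$. Thus $b(\tau)/\tau$ decreases strictly from $\infty$ to $0$ on $(0,T]$. Consider the characteristics
\begin{equation*}
X_s(\tau)=\tau-ps\,b(\tau).
\end{equation*}
For $s>0$ the set $\{X_s\ge0\}$ is an interval $[\tau_s,T]$ with $\tau_s>0$ and $X_s(\tau_s)=0$. We have $X_s'(T)=1$, and on $[\tau_s,T)$,
\begin{equation*}
X_s'(\tau)=1-ps\,b'(\tau)>1-ps\frac{b(\tau)}{\tau}\ge0.
\end{equation*}
Hence $X_s$ is a diffeomorphism of $[\tau_s,T]$ onto $[0,T]$. Let $Y(s,\cdot)$ be its inverse, with $Y(0,t)=t$. By the implicit function theorem $Y$ is smooth on $[0,\infty)\times[0,T]$. As $Y(s,T)=T$ and $\partial_tY>0$, the quotient $(T-Y)/(T-t)$ is smooth and positive. Therefore $f_s(t)=f(Y(s,t))$ has the stated form.

Differentiating $Y-ps\,b(Y)=t$ we get $\partial_sY=pb(Y)\partial_tY$, which gives the equation for $f_s$. Since $\kappa fb'=bf'$,
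\begin{equation*}
Df_s=\partial_tY\left[\kappa f(Y)(1-ps\,b'(Y))-(Y-ps\,b(Y))f'(Y)\right]=\partial_tY\cdot(Df)(Y).
\end{equation*}
So $f_s\in\cP$. Moreover $psf_s^{p-1}=Y-t\le T$, and hence $f_s\to0$ uniformly as $s\to\infty$. Integrating the identity $\frac{d}{ds}\int_0^Tf_s\,dt=-f_s(0)^p$ we obtain the last assertion.
\end{proof}

\begin{prop}\label{removal-prop}
Let $f\in\cP$, let $v>0$ be regular, $0\le\rho\in C_0(M)$ and $\eta>0$. Then there exists a flat perturbation $w$ supported in $\{\rho>0\}$ such that
\begin{equation}\label{removal1}
D\cE(v,w)\ge-\rho Df-\eta,\qquad\|w\|_1\le\eta
\end{equation}
and
\begin{equation}\label{removal2}
\|\cE(v,w)+\rho f\|_1\le\eta.
\end{equation}
\end{prop}

\begin{proof}
Let us call a number $0\le\gamma\le\int_0^Tf\,dt$ \emph{attainable} for $f$ if for every choice of $v$, $\rho$ and $\eta$ there is a flat perturbation $w$ supported in $\{\rho>0\}$ which satisfies \eqref{removal1} and
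\begin{equation}\label{gain}
I(v,w)\ge\gamma\int\rho\,dx-\eta.
\end{equation}
The number $0$ is attainable with $w=0$, and the attainable numbers form a closed interval $[0,\Gamma(f)]$. Replacing $\rho$ by $c\rho$ in the definition and using \eqref{D-positive} we see that for $f,\hat f\in\cP$ and $c>0$,
\begin{equation}\label{monotone}
Df\ge cD\hat f\quad\Rightarrow\quad\Gamma(f)\ge c\,\Gamma(\hat f).
\end{equation}
The rest of the proof consists of three steps.

\smallskip
\noindent\textbf{Step 1:} If $f$ and $\tilde f=f+\ve(f^p)'$ belong to $\cP$, where $\ve>0$, then
\begin{equation}\label{gamma-step}
\Gamma(f)\ge\Gamma(\tilde f)+\ve f(0)^p.
\end{equation}

Let $\gamma_1$ and $\gamma_2$ be the left and right hand sides of \eqref{gamma-step}. Note that $\gamma_2\le\int_0^T\tilde f\,dt+\ve f(0)^p=\int_0^Tf\,dt$. Suppose that $\gamma_1<\gamma_2$. Given $v$, $\rho$ and $\eta\le1/2$, let $w_0$, $\rho_1$, $\rho_2$ be given by Lemma \ref{step-lemma}. Let $w_1$ be given by the attainability of $\Gamma(f)$ for $f$ with the data $v+w_0$, $\rho_1$, $\eta$. Let $w_2$ be given by the attainability of $\Gamma(\tilde f)$ for $\tilde f$ with the data $v+w_0+w_1$, $\rho_2$, $\eta$. Then $w=w_0+w_1+w_2$ is a flat perturbation supported in $\{\rho>0\}$. By \eqref{additive} and \eqref{step1} it satisfies \eqref{removal1} with $3\eta$ in place of $\eta$. By \eqref{step2} and \eqref{step3},
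\begin{align*}
I(v,w)&\ge\gamma_1\int\rho_1\,dx+\gamma_2\int\rho_2\,dx-2\eta\\
&\ge\Big((1-\eta)\gamma_1+\frac\theta2(\gamma_2-\gamma_1)\Big)\int\rho\,dx-2\eta.
\end{align*}
As $\eta$ is arbitrary, $\gamma_1+\frac\theta2(\gamma_2-\gamma_1)$ is attainable for $f$. This contradicts $\gamma_1=\Gamma(f)$.

\smallskip
\noindent\textbf{Step 2:} $\Gamma(f)=\int_0^Tf\,dt$ for every $f\in\cP$.

Let $f_s$ be given by Lemma \ref{flow-lemma}. Fix $s_0>0$, and let $\ve=s_0/k$ with $k\in\Z^+$ large. For $0\le s\le s_0$ the function $\tilde f_s=f_s+\ve(f_s^p)'$ satisfies
\begin{equation*}
\tilde f_s-f_{s+\ve}=(T-t)^\alpha\left(\phi(s,t)+\ve\,\partial_s\phi(s,t)-\phi(s+\ve,t)\right).
\end{equation*}
The last factor is $O(\ve^2)$ in $C^1([0,T])$, uniformly in $s$. The constants in \eqref{profile-bounds} for $f_{s+\ve}$ are also uniform. Hence for large $k$ we have $\tilde f_s\in\cP$ and $D\tilde f_s\ge(1-C\ve^2)Df_{s+\ve}$. By \eqref{monotone} and \eqref{gamma-step},
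\begin{equation*}
\Gamma(f_s)\ge\Gamma(f_{s+\ve})+\ve f_s(0)^p-C'\ve^2,
\end{equation*}
where $C'$ depends only on $f$ and $s_0$. Summing over $s=0,\ve,\dots,(k-1)\ve$ and letting $k\to\infty$ we get $\Gamma(f)\ge\int_0^{s_0}f_s(0)^p\,ds$. We now let $s_0\to\infty$ and use Lemma \ref{flow-lemma}.

\smallskip
\noindent\textbf{Step 3:} Proof of \eqref{removal2}.

Let $w$ satisfy \eqref{removal1} and \eqref{gain} with $\gamma=\int_0^Tf\,dt$. The function $H=\cE(v,w)+\rho f$ vanishes at $t=T$ and for $x\notin\supp\rho$. By \eqref{D-positive} we have $H\ge-\eta/\kappa$. On the other hand
\begin{equation*}
\iint H\,dx\,dt=-I(v,w)+\iint Vw\,dx\,dt+\gamma\int\rho\,dx\le\Big(1+\max_{\supp\rho}|V|\Big)\eta.
\end{equation*}
Thus $\|H\|_1\le C\eta$ with $C$ independent of $\eta$. Starting from a smaller value of $\eta$ we obtain \eqref{removal2}.
\end{proof}

\section{Existence of solutions for the backward problem}

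In this section we will turn supersolutions into solutions with the same final value. We say that a positive regular function $v$ is \emph{strict} in an open set $G\subset M$ if
\begin{equation*}
DE[v]>0\quad\mbox{in }G\times[0,T].
\end{equation*}
If in addition $E[v](\cdot,T)=0$ in $G$, then $E[v]\ge0$ in $G\times[0,T]$ by \eqref{D-positive}.

\begin{lemma}\label{general-source-lemma}
Let $v$ be strict in $G$ with $E[v](\cdot,T)=0$ in $G$. Let $\chi\in C_0(G)$, $0\le\chi\le1$, and $\eta>0$. Then there exists a flat perturbation $w$ supported in $G$ such that $v+w$ is strict in $G$ and
\begin{equation*}
\|w\|_1\le\eta,\qquad\|E[v+w]-(1-\chi)E[v]\|_1\le\eta.
\end{equation*}
\end{lemma}

\begin{proof}
Let $F=E[v]$, $K=\supp\chi$, $0<\delta<1/4$ and $x_0\in K$. Approximating $(1-\frac32\delta)F(x_0,\cdot)$ in $C^1([0,T])$ we find $F_0\in C^\infty([0,T])$ with $F_0(T)=0$ and a neighbourhood $G_0\subset G$ of $x_0$ such that
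\begin{equation}\label{freeze}
(1-2\delta)DF(x,t)\le DF_0(t)\le(1-\delta)DF(x,t)\quad\mbox{in }G_0\times[0,T].
\end{equation}
By \eqref{D-positive} we have $(1-2\delta)F\le F_0\le F$ there. The function $H=t^{-\kappa}F_0$ satisfies $H'<0$ on $(0,T]$, $H(T)=0$ and $H(t)\to\infty$ as $t\to0$. We choose $\beta\in C^\infty((0,\infty))$ with $\beta(s)=s^\alpha$ near $0$, $\beta(s)=s$ for $s\ge\delta$, and $0<\beta'\le1+\delta$. Let $f=t^\kappa\beta(H)$. Then $f=F_0$ near $t=0$, $f=t^\kappa H^\alpha$ near $t=T$, $|f-F_0|\le T^\kappa\delta$ and $Df=\beta'(H)DF_0$. Hence $f\in\cP$, and by \eqref{freeze},
\begin{equation*}
Df\le(1-\delta^2)DF,\qquad|f-F|\le C\delta\quad\mbox{in }(G_0\cap K)\times[0,T],
\end{equation*}
where $C$ does not depend on $x_0$ and $\delta$.

We cover $K$ by finitely many such neighbourhoods $G_1,\dots,G_k$ with profiles $f_1,\dots,f_k$, and write $\chi=\sum_i\rho_i$ with $0\le\rho_i\in C_0(G_i)$. If $\delta$ was chosen small enough, then
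\begin{equation*}
\sum_i\rho_iDf_i\le(1-\delta^2)DF\quad\mbox{in }K\times[0,T],\qquad\Big\|\sum_i\rho_if_i-\chi F\Big\|_1\le\frac\eta2.
\end{equation*}
Let $\eta'>0$ satisfy $k\eta'<\min(\eta/2,\delta^2\min_{K\times[0,T]}DF)$. For $i=1,\dots,k$ let $w_i$ be given by Proposition \ref{removal-prop} for $f_i$, $v+w_1+\dots+w_{i-1}$, $\rho_i$ and $\eta'$. Then $w=\sum_iw_i$ is supported in $K$. By \eqref{additive} and \eqref{removal1},
\begin{equation*}
DE[v+w]\ge\delta^2DF-k\eta'>0\quad\mbox{in }K\times[0,T].
\end{equation*}
The two $L^1$ bounds follow from \eqref{removal1} and \eqref{removal2}.
\end{proof}

The next lemma will be used to make the source vanish at the final time.

\begin{lemma}\label{final-time-lemma}
Let $v>0$ be regular, $\eta>0$, and let $0\le A\in C_0^\infty(M)$ satisfy $\Delta A=0$ on $\{A=0\}$. Then there exists a perturbation $w$ supported in $\supp A$ such that
\begin{equation*}
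w_t(\cdot,T)=-A,\qquad D\cE(v,w)\ge-\eta,\qquad\|w\|_1+\|\cE(v,w)\|_1\le\eta.
\end{equation*}
\end{lemma}

\begin{proof}
For $\Lambda\ge1$ let $\omega=e^{-\Lambda(T-t)}$ and $w=A(1-\omega)/\Lambda$. Then $w_t=-A\omega$ and $w_{tt}=-\Lambda A\omega$, and $w$ is a perturbation. With constants independent of $\Lambda$ we have $|\cE(v,w)|\le C(\omega+\Lambda^{-1})$. So the last inequality of the lemma holds for large $\Lambda$. Since
\begin{equation*}
((v+w)^p-v^p)_{tt}=p(v+w)^{p-1}w_{tt}+O(w+|w_t|),
\end{equation*}
there are positive constants $c$, $C$ independent of $\Lambda$ such that
\begin{equation*}
D\cE(v,w)\ge\omega\left(c\Lambda tA-CA-T|\Delta A|\right)-C\Lambda^{-1}.
\end{equation*}
For $t\le T/2$ the right hand side is at least $-Ce^{-\Lambda T/2}-C\Lambda^{-1}$. By the hypothesis on $A$ and compactness, $T|\Delta A|\le\eta/2+C_\eta A$. Hence for $t\ge T/2$ and large $\Lambda$ the right hand side is at least $-\eta/2-C\Lambda^{-1}$. The lemma follows by taking $\Lambda$ large.
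\end{proof}

\begin{thm}\label{approximation-thm}
Let $0<\bar v\in C^\infty(M\times[0,T])$ be strict in $M$, with $D\bar v\ge0$ and $E[\bar v](\cdot,T)>0$. Let $U=\bar v(\cdot,T)^p$. Then for any $\eta>0$ there exists a solution $u$ of $u_t=Lu^m$ in $M\times(0,T)$ such that
\begin{equation*}
u(\cdot,T)=U,\qquad u^m\ge\bar v,\qquad\|u^m-\bar v\|_1\le\eta.
\end{equation*}
If $M=\Omega$ is a smooth bounded domain, $L=\Delta$, and $0<\bar v\in C^\infty(\overline\Omega\times[0,T])$ satisfies $\partial\bar v/\partial\nu=0$ on $\partial\Omega$, then $u$ can be chosen to be a solution of \eqref{neumann}.
\end{thm}

\begin{proof}
We take a locally finite partition of unity on $M$ of the form $\psi_i=\xi_i^4/\sum_j\xi_j^4$ with $\xi_i\in C_0^\infty(M)$. The functions
\begin{equation*}
A_i=\frac{\psi_i\,E[\bar v](\cdot,T)}{p\,\bar v(\cdot,T)^{p-1}}
\end{equation*}
satisfy the hypothesis of Lemma \ref{final-time-lemma}. Let $y_i$ be the perturbation given by that lemma for $\bar v+y_1+\dots+y_{i-1}$ and $A_i$, with an error smaller than both $2^{-i-1}\eta$ and $2^{-i-1}\min_{\supp A_i\times[0,T]}DE[\bar v]$. The sum $v_0=\bar v+\sum_iy_i$ is locally finite. Hence $v_0$ is regular and strict in $M$, and
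\begin{equation*}
E[v_0](\cdot,T)=0,\qquad\|v_0-\bar v\|_1+\|E[v_0]-E[\bar v]\|_1\le\eta/2.
\end{equation*}

Let $\{K_j\}$ be an exhaustion of $M$ by compact sets. We define $v_j=v_{j-1}+w_j$ inductively by Lemma \ref{general-source-lemma} with $G=M$, with error $2^{-j-1}\eta$, and with a function $\chi_j$ which is equal to $1$ on $K_j$. In the Neumann case $E[v_{j-1}]$ is integrable, and we also require that $\|(1-\chi_j)E[v_{j-1}]\|_1\le2^{-j}$. Then $v_j$ increases to a function $v$ with $\|v-\bar v\|_1\le\eta$ and $\|v-v_j\|_1\to0$. Moreover $E[v_j]\to0$ in $L^1_{loc}(M\times[0,T])$, and in $L^1(\Omega\times(0,T))$ in the Neumann case.

Let $u_j=v_j^p$. For every test function $\varphi$ and $0\le t\le T$,
\begin{equation}\label{identity}
\int u_j(x,t)\varphi\,dx=\int U\varphi\,dx-\int_t^T\!\!\int\left(E[v_j]\varphi+v_jL\varphi\right)dx\,ds.
\end{equation}
This is clear when $\varphi$ has compact support. In the Neumann case it holds with $v_j$ replaced by $\bar v+\sum_{i\le k}y_i+\sum_{i\le j}w_i$, since this function is equal to $\bar v$ near $\partial\Omega$. For large $i$ the support of $y_i$ does not meet the supports of $w_1,\dots,w_j$. So these functions and their sources converge in $L^1(\Omega\times(0,T))$ to $v_j$ and $E[v_j]$ as $k\to\infty$. By the case $\varphi=1$ and monotone convergence their $p$-th powers converge in $L^1(\Omega)$ for each $t$, and \eqref{identity} follows.

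The right hand side of \eqref{identity} converges uniformly in $t$ as $j\to\infty$, and $u_j$ increases with $j$. Taking $\varphi\ge0$ we see that $u_j\to u=v^p$ in $C([0,T];L^1_{loc}(M))$. In the Neumann case we take $\varphi=1$ and get convergence in $C([0,T];L^1(\Omega))$. Letting $j\to\infty$ in \eqref{identity} we obtain \eqref{weak-form} and $u(\cdot,T)=U$.

We finally check the integrability of $u_t$. We have
\begin{equation*}
t\,\partial_tu_j=(\kappa+1)u_j-P_j,\qquad P_j=pv_j^{p-1}Dv_j.
\end{equation*}
Since $D\bar v\ge0$ and all perturbations satisfy $Dw\ge0$, the functions $P_j$ are non-negative and increase with $j$. Also
\begin{equation*}
\int_0^TP_j\,dt=(\kappa+2)\int_0^Tu_j\,dt-TU\le(\kappa+2)\int_0^Tu\,dt.
\end{equation*}
By monotone convergence $tu_t\in L^1_{loc}(M\times[0,T])$, and $tu_t\in L^1(\Omega\times(0,T))$ in the Neumann case. Hence $u$ is a solution.
\end{proof}

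The non-existence statements come from the following known fact \cite{BC}, \cite{HP}. We recall the argument in order to cover our class of solutions.

\begin{lemma}\label{AB-lemma}
Let $u$ be a solution of \eqref{fde} in $\R^n\times(0,T)$ or a solution of \eqref{neumann}. Then $u$ satisfies \eqref{AB}, and $U=u(\cdot,T)$ satisfies $(1-m)T\int U^m\Delta\varphi\,dx\le\int U\varphi\,dx$ for every test function $\varphi\ge0$.
\end{lemma}

\begin{proof}
For $\lambda>1$ the function $\hat u(x,t)=\lambda^{\frac1{1-m}}u(x,t/\lambda)$ is a solution with $\hat u(\cdot,0)\ge u(\cdot,0)$. By Kato's inequality,
\begin{equation}\label{kato}
\int(u-\hat u)_+(x,t)\varphi\,dx\le\int_0^t\!\!\int(u^m-\hat u^m)_+\Delta\varphi\,dx\,ds
\end{equation}
for $0\le\varphi\in C_0^\infty(\R^n)$ in the first case, and for $\varphi=1$ in the second case \cite{BS}. In the second case $u\le\hat u$ follows at once.

In the first case we argue as in \cite{HP}. By \eqref{kato} the function $W=\int_0^T(u^m-\hat u^m)_+\,dt$ is subharmonic. Let $\varphi$ be a high power of a standard cut-off function for a ball $B_r$ of radius $r$, and let $J(t)$ be the left hand side of \eqref{kato}. Since $(u^m-\hat u^m)_+\le(u-\hat u)_+^m$, the H\"older inequality gives $J(t)\le Cr^{n(1-m)-2}\int_0^tJ^m\,ds$. Hence $J\le Cr^{n-\frac2{1-m}}$, and the mean value of $W$ over $B_r$ is $O(r^{-\frac{2m}{1-m}})$. Letting $r\to\infty$ we get $W=0$, so again $u\le\hat u$.

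Thus $t^{-\frac1{1-m}}u$ is non-increasing in $t$, which is \eqref{AB}. The last assertion follows from \eqref{weak-form} and the continuity of $u$ at $t=T$.
\end{proof}

We can now solve the backward problem.

\begin{proof}[Proof of Theorem \ref{cauchy-thm} and Corollary \ref{yamabe-cor}(i)]
By Lemma \ref{AB-lemma} the problem \eqref{backward-cauchy} has no solution when $T>T^*(U)$. For the existence part suppose that $0<U\in C^\infty(M)$ and that for some $\delta_0>0$,
\begin{equation}\label{mu-positive}
\mu_\delta:=\frac{U}{(1-m)(T+\delta)}-LU^m>0\quad\mbox{in }M\quad\forall\,0<\delta<\delta_0.
\end{equation}
This holds for $M=\R^n$ and $L=\Delta$ if $T<T^*(U)$. The equation \eqref{yamabe} is $u_t=Lu^m$ for the metric $\frac{m}{n-1}g_1$ and $V=R_1/(1-m)$. For this operator \eqref{mu-positive} holds with $U=1$ if $\inf_MR_1>-1/T$. Let
\begin{equation*}
\bar v_\delta=\Big(\frac{t+\delta}{T+\delta}\Big)^\kappa U^m.
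\end{equation*}
Then
\begin{equation*}
E[\bar v_\delta]=\Big(\frac{t+\delta}{T+\delta}\Big)^\kappa\mu_\delta>0,\qquad DE[\bar v_\delta]=\frac{\kappa\delta}{t+\delta}E[\bar v_\delta]>0,\qquad D\bar v_\delta=\frac{\kappa\delta}{t+\delta}\bar v_\delta>0.
\end{equation*}
By Theorem \ref{approximation-thm} there are positive solutions $u$ with $u(\cdot,T)=U$ for which $\|u^m-\bar v_\delta\|_1$ is arbitrarily small. The functions $\bar v_\delta$, $0<\delta<\delta_0$, are distinct. Hence there are infinitely many such solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neumann-thm}]
The functions $\bar v_\delta$ satisfy the Neumann condition when $U$ does. So the first assertion is proved in the same way as Theorem \ref{cauchy-thm}.

The set defined by \eqref{weak-AB} is closed in $L^1(\Omega)$, and by Lemma \ref{AB-lemma} it contains the final value of every solution. Conversely let $0\le U\in L^1(\Omega)$ satisfy \eqref{weak-AB}. Let $\lambda=\frac1{(1-m)T}$ and let $e^{s\Delta}$, $s>0$, be the Neumann heat semigroup. Applying \eqref{weak-AB} with $\varphi$ equal to the heat kernel we see that the smooth function
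\begin{equation*}
\mu_s=\lambda e^{s\Delta}U-\Delta e^{s\Delta}U^m+s
\end{equation*}
satisfies $\mu_s\ge s$. Small and large positive constants are sub- and supersolutions of
\begin{equation}\label{elliptic}
\lambda W^p-\Delta W=\mu_s\quad\mbox{in }\Omega,\qquad\frac{\partial W}{\partial\nu}=0\quad\mbox{on }\partial\Omega.
\end{equation}
Hence \eqref{elliptic} has a solution $0<W_s\in C^\infty(\overline\Omega)$. The function $U_s=W_s^p$ satisfies $T^*(U_s)>T$, so it is the final value of a solution of \eqref{neumann}.

By Jensen's inequality $e^{s\Delta}U^m$ is a subsolution of \eqref{elliptic}. Thus $U_s\ge(e^{s\Delta}U^m)^p$, and the right hand side tends to $U$ in $L^1(\Omega)$ as $s\to0$. Integrating \eqref{elliptic} we get $\int_\Omega U_s\,dx=\int_\Omega U\,dx+s|\Omega|/\lambda$. These two facts imply that $U_s\to U$ in $L^1(\Omega)$, and the theorem follows.
\end{proof}

\section{Existence of solutions which become constant in finite time}

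In this section we will stop the preceding construction after finitely many steps in one ball and correct the remaining error from another ball at a later time. Repeating this we move the singularities to a single point or to infinity.

We take $L=\Delta$, and let $X$ be either a flat torus or $\overline\Omega$. When $X=\overline\Omega$ all equations carry the homogeneous Neumann condition. By a \emph{classical solution} we mean a positive smooth solution of $E[v]=0$ in $X\times[0,\infty)$, whose initial value is equal to $1$ near $\partial\Omega$ when $X=\overline\Omega$. Every positive smooth initial value of this kind gives a unique classical solution \cite{LSU}. The comparison principle holds for these solutions, and $v^p$ conserves its mass and obeys the $L^1$ contraction principle. We write $\|\cdot\|$ for the H\"older norm of $C^{2+\frac12}(X)$. On a torus it is computed for the periodic extension to $\R^n$.

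We will use the following form of the null controllability of the heat equation \cite{LR}, \cite{FI}. For any non-empty open set $B'\subset X$ there is a constant $C$ such that for any $0<\tau\le1$ and $y_0\in L^2(X)$ there exists $h\in L^2(X\times(0,\tau))$, vanishing outside $B'\times(0,\tau)$, for which the solution of $py_t-\Delta y=h$, $y(\cdot,0)=y_0$, satisfies
\begin{equation}\label{linear-control}
y(\cdot,\tau)=0\qquad\mbox{and}\qquad\|h\|_{L^2}\le e^{C/\tau}\|y_0\|_{L^2}.
\end{equation}
With this bound on $h$ the result follows, for both choices of $X$, from the spectral inequality in \cite{BM} and the theorem of L.~Miller \cite{MiL}. We first deduce a nonlinear version by two known devices, a cut-off which makes the control smooth and a quadratic iteration as in \cite{ACU}.

\begin{lemma}\label{control-lemma}
Let $B$ be a ball with closure in the interior of $X$, $0<t_1<S$ and $0<\ve\le1/2$. Then there exists $\delta>0$ with the following property. If $v$ is a classical solution with $\|v(\cdot,t_1)-1\|\le\delta$, then for every $\eta>0$ there exists $0<\hat v\in C^\infty(X\times[0,S])$, equal to $v$ for $t\le t_1$ and satisfying the boundary condition, such that
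\begin{gather*}
h=E[\hat v]\in C_0^\infty(B\times(t_1,S)),\qquad\|h\|_{C^3}\le\ve,\\
|\hat v-1|\le\ve\quad\mbox{in }X\times[t_1,S],\qquad|\hat v(\cdot,S)-1|\le\eta\quad\mbox{in }X.
\end{gather*}
\end{lemma}

\begin{proof}
Let $0<\tau\le1$ and let $y_0\in C^{2+\frac12}(X)$ satisfy the boundary condition. We choose a ball $B'$ and $\zeta\in C_0^\infty(B)$ with $\zeta=1$ near $\overline{B'}$. Let $y^1$ be the solution of $py_t=\Delta y$ with initial value $y_0$. Let $y^2$ be equal to $y^1$ for $t\le\tau/3$, be steered to zero during $[\tau/3,2\tau/3]$ from $B'$ according to \eqref{linear-control}, and be zero afterwards. Let $\xi(t)=\xi_0(t/\tau)$, where $\xi_0$ is smooth, $\xi_0=1$ on $[0,1/3]$ and $\xi_0=0$ on $[2/3,\infty)$. Then $\bar y=(1-\zeta)y^2+\zeta\xi y^1$ has initial value $y_0$, vanishes for $t\ge2\tau/3$, and satisfies
\begin{equation*}
p\bar y_t-\Delta\bar y=h:=p\zeta\xi'y^1+2\nabla\zeta\cdot\nabla(y^2-\xi y^1)+(y^2-\xi y^1)\Delta\zeta.
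\end{equation*}
The function $h$ vanishes unless $\tau/3\le t\le2\tau/3$, and $y^2$ solves the homogeneous equation near $\supp\nabla\zeta$. By interior estimates $h\in C_0^\infty(B\times(0,\tau))$ and $\|h\|_{C^3}\le e^{C/\tau}\|y_0\|$.

The equation $E[1+y]=h$ can be written as
\begin{equation*}
py_t-\Delta y=h-p\left((1+y)^{p-1}-1\right)y_t.
\end{equation*}
Suppose that $d=\|y_0\|+\|h\|_{C^3}$ is small. The Schauder estimates and the contraction mapping principle in $C^{2+\frac12,1+\frac14}(X\times[0,1])$ give a solution $y$ with initial value $y_0$ such that $y$ and $y-\bar y$ have norms at most $Cd$ and $Cd^2$ in this space. Hence there is a constant $C_1$ independent of $\tau$ such that if $e^{C_1/\tau}\|y_0\|\le1/2$, then
\begin{equation}\label{quadratic}
\|h\|_{C^3}+\sup|y|\le e^{C_1/\tau}\|y_0\|,\qquad\|y(\cdot,\tau)\|\le e^{C_1/\tau}\|y_0\|^2.
\end{equation}

Starting at the time $t_1$ from $y_0=v(\cdot,t_1)-1$, we apply this on consecutive intervals of lengths $\tau_j=\tau_1j^{-2}$, where $\tau_1=\min(1,(S-t_1)/2)$. Their total length is less than $S-t_1$. Let $e_j$ be the value of $\|y\|$ at the beginning of the $j$-th interval, and let
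\begin{equation*}
d_j=e_j\exp\left(C_1(j^2+2j+3)/\tau_1\right).
\end{equation*}
If $d_j\le1/2$, then by \eqref{quadratic} we have $d_{j+1}\le d_j^2$, and $\|h\|_{C^3}+\sup|y|\le d_j$ on the $j$-th interval. We choose $\delta=\ve e^{-6C_1/\tau_1}$. Then $d_j\le\ve$ for all $j$ and $e_j\to0$. We stop as soon as $e_j\le\eta$ and continue with $h=0$ up to the time $S$. The resulting function $\hat v=1+y$ is smooth because $h$ is smooth, and the remaining bounds follow from the maximum principle.
\end{proof}

We also need the local upper bound for fast diffusion (cf.\ Lemma 2.3 of \cite{HK1}). A direct computation shows that for $A$ large, depending only on $n$, $m$ and $r$, the function
\begin{equation}\label{barrier}
\Phi=A(1+t)^{\frac1{1-m}}\left(4r^2-|x-x_0|^2\right)^{-\frac2{1-m}}
\end{equation}
satisfies $\Phi_t-\Delta\Phi^m\ge1$ in $B_{2r}(x_0)\times[0,\infty)$. It is infinite on the lateral boundary. So any positive smooth $v$ with $E[v]\le1$ is bounded on compact subsets of this cylinder in terms of $\sup_{B_{2r}(x_0)}v(\cdot,0)$, regardless of its values outside the ball.

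\begin{lemma}\label{induction-lemma}
Let $B_{2r}(x_0)$ be a Euclidean ball with closure in the interior of $X$, $0<t_1<t_2$ and $\ve>0$. Then there exists $\delta>0$ with the following property. Let $v$ be a classical solution with
\begin{equation*}
v(\cdot,0)\ge\tfrac12\mbox{ in }X,\qquad v(\cdot,0)=1\mbox{ in }B_{2r}(x_0),\qquad\|v(\cdot,t_1)-1\|\le\delta.
\end{equation*}
Then for every $\delta'>0$ there exists a classical solution $v^*\ge1/2$ such that $v^*(\cdot,0)=v(\cdot,0)$ outside $B_r(x_0)$, $v^*(\cdot,0)$ is not constant in $B_r(x_0)$, and
\begin{equation*}
\int_X\left|v^*(x,0)^p-v(x,0)^p\right|dx\le\ve,\qquad\|v^*(\cdot,t_2)-1\|\le\delta'.
\end{equation*}
\end{lemma}

\begin{proof}
Let $G=B_r(x_0)$ and $S=(t_1+t_2)/2$. We will use the results of sections two and three with $S$ in place of $T$. Let $0<\ve_1\le1/2$ be a constant to be chosen later. Let $\delta$ be given by Lemma \ref{control-lemma} for $B=B_{r/2}(x_0)$ and $\ve_1$. For $0<\eta<1$ let $\hat v$ and $h$ be the functions of that lemma. Then $\hat v\ge1/2$, and by \eqref{barrier} $\hat v$ is bounded above in $B_{3r/2}(x_0)\times[0,S]$. We can extend $\hat v$ by $1$ to negative times in this ball. The interior H\"older and Schauder estimates \cite{LSU} then give
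\begin{equation}\label{uniform}
\hat v+|\hat v_t|+|\hat v_{tt}|\le C_0\quad\mbox{in }G\times[0,S],
\end{equation}
where $C_0$ depends only on $n$, $m$, $r$ and $S$.

We now add a source which dominates $h$. Let $\psi=\exp\left(-(r^2-|x-x_0|^2)^{-1}\right)$ in $G$ and $\psi=0$ elsewhere. Since $\Delta\psi\ge0$ near $\partial G$, we have $\Delta\psi\ge-C\psi$. For $\Lambda\ge2$ and $\beta>0$ let $\vartheta=\beta(S-t)^2e^{-\Lambda t}$. Then
\begin{equation}\label{theta}
\vartheta'\le0,\qquad\vartheta''>0,\qquad\vartheta''\ge\Lambda|\vartheta'|\ge\Lambda^2\vartheta\quad\mbox{on }[0,S].
\end{equation}
We only consider $\beta$ so small that $\vartheta''\le1$. Let $\tilde v=\hat v-\psi\vartheta\ge1/4$. Then
\begin{equation*}
E[\tilde v]=h-\psi(b\vartheta)_t+\vartheta\Delta\psi,\qquad b=p\int_0^1(\hat v-s\psi\vartheta)^{p-1}\,ds.
\end{equation*}
In particular $E[\tilde v]$ vanishes outside $G$ and at $t=S$. By \eqref{uniform} the function $b$ is bounded below by a positive constant in $G\times[0,S]$, and $b$, $b_t$, $b_{tt}$ are bounded there. Hence
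\begin{equation*}
DE[\tilde v]\ge Dh+\psi\left[c(|\vartheta'|+t\vartheta'')-C(\vartheta+t|\vartheta'|)\right]
\end{equation*}
with positive constants $c$, $C$ depending only on $n$, $m$, $r$ and $S$. We fix $\Lambda=\max(2,2C/c)$. The function $|\vartheta'|+t\vartheta''$ is positive on $[0,S]$. So by \eqref{theta},
\begin{equation}\label{reservoir}
DE[\tilde v]\ge Dh+c_1\beta\psi,\qquad|E[\tilde v]|\le\ve_1+C_1\beta\quad\mbox{in }G\times[0,S],
\end{equation}
where $c_1>0$ and $C_1$ have the same dependence. Recall that $h$ is supported in $B_{r/2}(x_0)$, where $\psi$ is bounded below by a positive constant. By \eqref{reservoir} we can fix first $\beta$ and then $\ve_1$ so small that $\tilde v$ is strict in $G$ and
\begin{equation}\label{mass-small}
\int_G\left(1-\tilde v(x,0)^p\right)dx+\int_0^S\!\!\int_GE[\tilde v]\,dx\,dt\le\ve.
\end{equation}
These choices, and therefore $\delta$, do not depend on $v$ and $\eta$.

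We apply Lemma \ref{general-source-lemma} with $M=G$ and with $\chi=1$ on a sufficiently large compact subset of $G$. This gives a flat perturbation $w$ supported in $G$ such that
\begin{equation}\label{small-source}
E[\tilde v+w]\ge0\quad\mbox{in }X\times[0,S],\qquad\int_0^S\!\!\int_XE[\tilde v+w]\,dx\,dt\le\eta.
\end{equation}
Let $v^*$ be the classical solution with initial value $(\tilde v+w)(\cdot,0)$. This initial value agrees with $v(\cdot,0)$ outside $G$ and is at least $3/4$ in $G$, so $v^*\ge1/2$. It is equal to $1-\psi\vartheta(0)$ near $\partial G$ and hence is not constant in $G$. Since
\begin{equation*}
I(\tilde v,w)=\int_0^S\!\!\int_G\left(E[\tilde v]-E[\tilde v+w]\right)dx\,dt\le\int_0^S\!\!\int_GE[\tilde v]\,dx\,dt,
\end{equation*}
the required $L^1$ bound follows from \eqref{mass-small}.

By \eqref{small-source} and the comparison principle, $v^*\le\tilde v+w$ for $t\le S$, and the masses of $(v^*)^p$ and $(\tilde v+w)^p$ differ by at most $\eta$. At the time $S$ we have $\tilde v+w=\hat v$ and $|\hat v-1|\le\eta$. Therefore
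\begin{equation*}
\frac12\le v^*\le2,\qquad\int_X|(v^*)^p-1|\,dx\le C\eta
\end{equation*}
at $t=S$, and hence for all $t\ge S$. By parabolic regularity $v^*(\cdot,t_2)$ is bounded in $C^3(X)$ independently of $\eta$. By interpolation $\|v^*(\cdot,t_2)-1\|\le\delta'$ if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth-thm}]
For $k\ge1$ let $t_k=(1-2^{-k})T$. For part (i) we take
\begin{equation*}
X_k=\R^n/2^{k+3}\Z^n,\qquad x_k=(2^{k+2},0,\dots,0),\qquad r_k=1,
\end{equation*}
and regard functions on $X_k$ as periodic functions on $\R^n$, and thus also as functions on $X_{k+1}$. The sets $x_k+2^{k+3}\Z^n$ are pairwise disjoint subsets of $8\Z^n$, and the $k$-th set has distance $2^{k+2}$ from the origin. For part (ii) we take $X_k=\overline\Omega$ and choose disjoint balls $B_{2r_k}(x_k)$ with closures in $\Omega\setminus\{a\}$ such that $x_k\to a$ and $r_k\to0$.

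Let $\delta_k\le2^{-k}$ be the constant of Lemma \ref{induction-lemma} for $X_k$, the ball $B_{2r_k}(x_k)$, the times $t_k<t_{k+1}$ and $\ve=2^{-k}$. All these constants are fixed before the induction begins. Let $v_0\equiv1$. For $k\ge1$ let $v_k$ be obtained from $v_{k-1}$ by Lemma \ref{induction-lemma} with $\delta'=\delta_{k+1}$. This is possible because $\|v_{k-1}(\cdot,t_k)-1\|\le\delta_k$ and the earlier steps have not changed the initial value in $B_{2r_k}(x_k)$. By the maximum principle,
\begin{equation}\label{vk-bounds}
v_k\ge\frac12\quad\forall t\ge0,\qquad|v_k-1|\le2^{-k-1}\quad\forall t\ge T.
\end{equation}
Let $u_k=v_k^p$. For all $k\ge1$ the initial value of $u_k$ agrees with that of $u_1$ in $B_{r_1}(x_1)$, where it is not constant.

In case (i) the initial value of $u_k$ on any given compact set is independent of $k$ for large $k$. By \eqref{barrier} and \eqref{vk-bounds} the functions $u_k$ are bounded above and below by positive constants on compact subsets of $\R^n\times[0,\infty)$. By the H\"older and Schauder estimates a subsequence converges in $C^\infty_{loc}(\R^n\times[0,\infty))$ to a solution $u$ of \eqref{fde}. It satisfies \eqref{becomes-constant} by \eqref{vk-bounds}.

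In case (ii) the initial values form a Cauchy sequence in $L^1(\Omega)$. So $u_k$ converges in $C([0,\infty);L^1(\Omega))$ to a function $u$ which satisfies \eqref{weak-form} and \eqref{becomes-constant}. As before the functions $u_k$ are uniformly bounded on compact subsets of $(\Omega\setminus\{a\})\times[0,\infty)$. The maximum principle in the complement of a small ball about $a$ extends these bounds up to $\partial\Omega$. Hence $u_k\to u$ in $C^\infty_{loc}((\overline\Omega\setminus\{a\})\times[0,\infty))$. By \eqref{AB} and the conservation of mass,
\begin{equation*}
\int_\Omega|\partial_tu_k(x,t)|\,dx\le\frac{2}{(1-m)t}\int_\Omega u_k(x,0)\,dx\le\frac Ct.
\end{equation*}
By Fatou's lemma the pointwise derivative $u_t$ satisfies the same bound. As $u(x,\cdot)$ is smooth for $x\ne a$, it is also the weak derivative in $\Omega\times(0,\infty)$. Thus $u$ is a solution of the Neumann problem and the theorem follows.
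\end{proof}

\begin{proof}[Proof of Corollary \ref{yamabe-cor}(ii)]
Let $m=\frac{n-2}{n+2}$, $c=\frac{n-1}{m}$, and let $u$ be the solution of Theorem \ref{smooth-thm}(i) with $cT$ in place of $T$. By \eqref{yamabe} the metrics $g(t)=u(\cdot,ct)^{\frac4{n+2}}dx^2$ form a smooth Yamabe flow, which is Euclidean for $t\ge T$. They are complete because $u^m\ge1/2$. If $g(0)$ were flat, then $u(\cdot,0)^m$ would be a positive harmonic function on $\R^n$ and therefore constant. This contradicts \eqref{becomes-constant}.
\end{proof}

\end{document}
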